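\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\unit}{unit}

\title{Oblivious Sketching of Polynomial Kernels\\ in Time Polylogarithmic in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious sketch for a kernel maps each data point, without looking at the others, to a short vector, so that the Gram matrix of these vectors spectrally approximates the kernel matrix. For the polynomial kernel of degree $p$ and statistical dimension $s_\lambda$, Ahle et al.\ gave such a sketch with running time $\Ot(p^5\eps^{-2}(s_\lambda+\nnz(x)))$ per point. Their sketch for the Gaussian kernel pays a polynomial in the radius of the dataset.

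We remove both polynomial factors. Our main result is a nonlinear oblivious sketch for the polynomial kernel that takes time $\Ot(s_\lambda/\eps^2+\nnz(x)/\eps)$ per point with constant success probability, or $\Ot(s_\lambda/\eps^2+d)$ with high probability. The degree and the ratio $\tr(K)/\lambda$ enter only through their logarithms. For the Gaussian kernel we obtain the first of these running times, with high probability, on datasets of arbitrary radius. We also show that the linear sketch of Ahle et al.\ is a subspace embedding already in dimension $\Ot((s_\lambda+p)/\eps^2)$, in place of $\Ot(p^4s_\lambda/\eps^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Sketching replaces a tall matrix by a short one with nearly the same Gram matrix, after which regression and low rank approximation can be run on the short matrix. The sketch is \emph{oblivious} if it is drawn before the data are seen. Points can then be compressed one at a time, in a stream or on separate machines.

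For kernel methods the tall matrix is too large to write down. Given $X=[x_1,\dots,x_n]\in\RR^{d\times n}$, the polynomial kernel matrix $K_{ij}=\langle x_i,x_j\rangle^p$ is the Gram matrix of the tensors $x_i^{\otimes p}\in\RR^{d^p}$, and a sketch of $x_i^{\otimes p}$ must be computed from $x_i$ directly. The first such sketches \cite{PP13,ANW14} needed a dimension exponential in $p$. Ahle, Kapralov, Knudsen, Pagh, Velingker, Woodruff and Zandieh \cite{AKK20} made the dependence polynomial by arranging degree two sketches in a binary tree. Their bound with linear dependence on the statistical dimension $s_\lambda$ uses $\Ot(p^4s_\lambda/\eps^2)$ rows and time $\Ot(p^5\eps^{-2}(ns_\lambda+\nnz(X)))$.

Later algorithms reduce the power of $p$, in all or part of the running time, by giving up obliviousness \cite{WZ20,WZ22} or by paying for $n$ instead of $s_\lambda$ \cite{SWYZ21}. All of them remain polynomial in $p$. The Gaussian kernel is handled through its Taylor series, so this loss reappears there as a polynomial in the radius of the data. We therefore ask:

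\begin{center}
\emph{Can the polynomial kernel be sketched obliviously in about the time needed to read the input\\ and write the output, whatever the degree? Can the Gaussian kernel, whatever the radius?}
\end{center}

\subsection{Our Contributions}

We show that both are possible. We use the following standard notions.

\begin{defn}[Statistical dimension, spectral approximation]
For $K\succeq0$ and $\lambda>0$ let $s_\lambda(K)=\tr(K(K+\lambda I)^{-1})$, and let $s_0(K)$ be the rank of $K$. A matrix $\widetilde K$ is an \emph{$(\eps,\lambda)$-approximation} of $K$ if
\[(1-\eps)(K+\lambda I)\preceq\widetilde K+\lambda I\preceq(1+\eps)(K+\lambda I).\]
\end{defn}

\begin{defn}[Oblivious subspace embedding]
A random matrix $\Pi$ with $D$ columns is an \emph{$(\eps,\delta,s,D,n)$-OSE} if, for all $\lambda\ge0$ and $A\in\RR^{D\times n}$ with $s_\lambda(A^\top A)\le s$, the matrix $(\Pi A)^\top\Pi A$ is an $(\eps,\lambda)$-approximation of $A^\top A$ with probability at least $1-\delta$.
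\end{defn}

Throughout, $s\le n$ is a positive integer, $\eps,\delta\in(0,1/2)$ and $B\ge2$. The notation $\Ot$ hides a fixed power of $\log(ndp/\eps\delta)$ and, where $B$ appears, of $\log B$. Time counts operations on real numbers, including square roots and, in Theorem~\ref{thm:gauss}, sines and cosines. We write $\varphi(X)$ for the matrix with columns $\varphi(x_i)$.

\begin{thm}\label{thm:main}
There is a random map $\varphi:\RR^d\to\RR^m$ with $m=\Ot(s/\eps^2)$, whose distribution depends only on $n,d,p,s,\eps,\delta,B$, with the following property. Let $K$ be the degree $p$ polynomial kernel matrix of any $X\in\RR^{d\times n}$, and let $\lambda>0$ satisfy $s_\lambda(K)\le s$ and $\tr K\le B\lambda$. Then $\varphi(X)^\top\varphi(X)$ is an $(\eps,\lambda)$-approximation of $K$, with either of the following guarantees:
\begin{enumerate}
\item[\bf(1)] the success probability is at least $1-\delta$, and $\varphi(x)$ is computed in time $\Ot(s/\eps^2+d)$;
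\item[\bf(2)] the success probability is at least $9/10$, and $\varphi(x)$ is computed in time $\Ot(s/\eps^2+\nnz(x)/\eps)$.
\end{enumerate}
\end{thm}

The vector $\varphi(x)$ is not a linear function of $x^{\otimes p}$. This does not matter for applications that use only the spectral approximation, such as kernel ridge regression. For linear sketches, arbitrary subspaces of $\RR^{d^p}$ and all $\lambda\ge0$, which is the exact setting of \cite{AKK20}, we prove that the degree and the statistical dimension add rather than multiply.

\begin{thm}\label{thm:linear}
The tree sketch $\Pi^p\in\RR^{m\times d^p}$ of Definition~\ref{def:tree} is an $(\eps,\delta,s,d^p,n)$-OSE for some $m=\Ot((s+p)/\eps^2)$. If $A$ has columns $x_i^{\otimes p}$, then $\Pi^pA$ is computed in time $\Ot(pnm+p\eps^{-1}\nnz(X))$. The number of rows can be reduced to $\Ot(s/\eps^2)$ within the same time.
\end{thm}

In large ambient dimension every OSE needs $\Omega(s/\eps^2)$ rows \cite{NN14}. So for $p\le s$ the tree works with the smallest possible dimension, up to logarithms. The table compares oblivious sketches for the polynomial kernel, omitting logarithmic factors.

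\begin{center}
\begin{tabular}{llll}
\hline
 & time per point & probability & linear in $x^{\otimes p}$\\ \hline
\cite{AKK20} & $p^2s^2/\eps^2+p\nnz(x)$ & $9/10$ & yes\\
\cite{AKK20} & $p^5s/\eps^2+p^5\nnz(x)/\eps^2$ & high & yes\\
\cite{SWYZ21} & $p^2n/\eps^2+d$ & high & yes\\
Theorem~\ref{thm:linear} & $p(s+p)/\eps^2+p\nnz(x)/\eps$ & high & yes\\
Theorem~\ref{thm:main}(1) & $s/\eps^2+d$ & high & no\\
Theorem~\ref{thm:main}(2) & $s/\eps^2+\nnz(x)/\eps$ & $9/10$ & no\\ \hline
\end{tabular}
\end{center}

\paragraph{The Gaussian kernel.} For data of radius $r$, the Gaussian sketch of \cite{AKK20} takes time $\Ot(r^{12}\eps^{-2}(s+\nnz(x)))$ per point. Our bound does not involve the radius, even logarithmically.

\begin{thm}\label{thm:gauss}
There is a random map $\varphi:\RR^d\to\RR^m$ with $m=\Ot(s/\eps^2)$, whose distribution depends only on $n,d,s,\eps,\delta,B$, that is computed in time $\Ot(s/\eps^2+\nnz(x)/\eps)$ and has the following property. Let $X\in\RR^{d\times n}$ be arbitrary, let $G_{ij}=e^{-\|x_i-x_j\|^2/2}$, and let $\lambda\ge n/B$ satisfy $s_\lambda(G)\le s$. Then $\varphi(X)^\top\varphi(X)$ is an $(\eps,\lambda)$-approximation of $G$ with probability at least $1-\delta$.
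\end{thm}

\paragraph{What remains open.} We do not know whether the time in Theorem~\ref{thm:main}(2) is achievable with high probability, whether a linear sketch can run in time polylogarithmic in $p$, or whether the factors $\log B$ are needed.

\subsection{Technical Overview}

\paragraph{Squaring and normalizing.} Our sketch repeats the step $y\mapsto S(y\otimes y)/\|S(y\otimes y)\|$, halving the remaining degree each time. Once the degree is polylogarithmic it applies the tree sketch. Repeated squaring is due to Song, Woodruff, Yu and Zhang \cite{SWYZ21}. In their linear sketch an early error is raised to a power of order $p$, so they ask for accuracy $\eps/p$. Normalization removes this amplification. Only nearly parallel pairs contribute to $\langle y,y'\rangle^q$, and for them the normalized sketch changes $1-\langle y,y'\rangle^2$ by a small \emph{relative} amount. The difficulty is to turn this entrywise observation into a spectral bound.

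\paragraph{Showing that the sketch is a spectral approximation.} We first prove that any oblivious map, linear or not, that works for each set of $6s$ points also works for each dataset of statistical dimension $s$. We may then assume that $S$ embeds the span of all the points. Next we split the kernel, up to a negligible error, into positive semidefinite pieces supported on caps of radius $\Ot(q^{-1/2})$. On a cap, the ratio of the new kernel to the old one is a power series in a Banach algebra of Schur multipliers, and its large terms cancel. What remains of the normalizing factor is controlled by a second moment calculation.

\paragraph{The linear sketch.} Revealing the nodes of one level of the tree in turn gives a matrix martingale. Each node has variance $O(s/m)$, which suggests $m\approx ps/\eps^2$. We show that the variances sum to only $O((s+p)/m)$. This is a partial trace inequality expressing monogamy of entanglement, and we prove it with the conditioning argument used in \cite{BRS11,BH13}. It bounds only the \emph{expected} future variance, which is exactly the hypothesis of the noncommutative John--Nirenberg inequality \cite{JM07}.

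\paragraph{Sketching the Gaussian kernel.} Wrapping each coordinate around a large circle makes the radius polynomial. The Gaussian kernel is then very close to a polynomial kernel of polynomially large degree, which we can now afford.

\subsection{Related Work}

\paragraph{Tensor-structured sketches.} Cazeaux, Dupuy and Figueroa Justiniano \cite{CDF26} show that Gaussian tensor train sketches with $O(p(k+\log(1/\delta))/\eps^2)$ rows embed $k$-dimensional subspaces. Their cores are dense. Cama\~no, Epperly, Meyer and Tropp \cite{CEMT26} analyze random matrix product states through their fourth moments. Beretta and Musco \cite{BM26} obtain nearly linear dependence on $k$ for Khatri--Rao sketches, with a factor exponential in $p$.

\paragraph{Sampling.} Woodruff and Zandieh \cite{WZ20,WZ22} approximate these kernels by adaptive leverage score sampling, assuming that $B$ is polynomial in $n$. Their algorithms depend on the data, and their running times contain a term $\mathrm{poly}(p,1/\eps)\,s^2n$.

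\paragraph{Random features.} Random Fourier features \cite{RR07} are insensitive to the radius, but their spectral guarantee scales with $n/\lambda$ instead of $s_\lambda$ \cite{AKM17}. The modified features of \cite{AKM17,HZA22} depend on the radius. Erd\'elyi, Musco and Musco \cite{EMM20} give an oblivious embedding free of the radius for one-dimensional data. Mahabadi, Silwal and Wagner \cite{MSW26} compute features with a pairwise guarantee in nearly linear time.

\subsection{Organization}
Section~\ref{sec:prelim} collects the tools we cite, and Section~\ref{sec:constr} defines the sketches. Sections~\ref{sec:linear}, \ref{sec:main} and~\ref{sec:gauss} prove Theorems~\ref{thm:linear}, \ref{thm:main} and~\ref{thm:gauss}, respectively.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ and the symbol $\lesssim$ refer to absolute constants. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\alpha\|_K^2=\alpha^\top K\alpha$, and $\|Z\|_{L^t}=(\EE\|Z\|^t)^{1/t}$ for a random vector or scalar $Z$. The Kronecker product is $\otimes$, and $\tr_J$ is the partial trace over the tensor factors $J$. Entrywise products and powers are written $A\circ A'$ and $A^{\circ q}$. By Schur's theorem, $A\preceq A'$ and $H\succeq0$ imply $H\circ A\preceq H\circ A'$. The function $s_\lambda$ is $(1/\lambda)$-Lipschitz in the trace norm.

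\begin{lem}[Hypercontractivity, see \cite{OD14}]\label{lem:hyper}
Let $f$ be a polynomial of degree at most $k$ in independent Rademacher or Gaussian variables, with coefficients in a Euclidean space. Then $\|f\|_{L^t}\le(t-1)^{k/2}\|f\|_{L^2}$ for $t\ge2$, and $\|f\|_{L^2}\le3^k\|f\|_{L^1}$.
\end{lem}
The vector case follows from the scalar case by the triangle inequality in $L^{t/2}$. The second bound follows from the case $t=4$ and H\"older's inequality.

\begin{lem}[Matrix Bernstein]\label{lem:bern}
Let $Z_i$ be independent mean zero $d_1\times d_2$ matrices. Suppose that $\|\sum_i\EE Z_iZ_i^\top\|$ and $\|\sum_i\EE Z_i^\top Z_i\|$ are at most $\sigma^2$, and that $\sum_i\Pr[\|Z_i\|>R]\le\delta$. Put $L=\log((d_1+d_2)/\delta)$. Then $\|\sum_iZ_i\|\lesssim\sigma\sqrt L+RL$ with probability at least $1-2\delta$.
\end{lem}
This is \cite[Theorem 6.1.1]{Tro15} after truncating at $R$ and recentering. By Cauchy--Schwarz, the recentering moves the sum by at most $\sigma\sqrt\delta$.

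\begin{lem}[Noncommutative John--Nirenberg inequality {\cite[Theorem 1.1]{JM07}}]\label{lem:jn}
Let $Z_1,\dots,Z_r$ be symmetric $n\times n$ martingale differences, and let $\EE_j$ be the expectation given the first $j$ steps. Suppose that almost surely $\|Z_j\|\le v$ for $j\ge1$ and $\|\EE_j\sum_{i>j}Z_i^2\|\le v^2$ for $j\ge0$. Then $(\frac1n\EE\tr|\sum_jZ_j|^t)^{1/t}\lesssim tv$ for all $t>2$. In particular, $\|\sum_jZ_j\|\lesssim v\log(n/\delta)$ with probability at least $1-\delta$.
\end{lem}
The hypotheses bound the BMO norm of the martingale by $\sqrt2v$.

\section{Construction of the Sketch}\label{sec:constr}

We pad vectors with zeros whenever dimensions must agree or be powers of two. Every sketch in a construction is drawn independently, once, and is then used for all data points.

\begin{defn}[Base sketches]
A {\sf CountSketch} with $b$ rows maps $e_a$ to $\sigma_ae_{h(a)}$, where the signs $\sigma_a$ and buckets $h(a)\in[b]$ are independent and uniform. An {\sf OSNAP} \cite{KN14,NN13} with $m$ rows and sparsity $z\mid m$ is $z^{-1/2}$ times a stack of $z$ independent {\sf CountSketch} matrices with $m/z$ rows each. It is applied in time $O(z\nnz(x)+m)$.

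A {\sf TensorSRHT} \cite{AKK20} with $m$ rows is $m^{-1/2}$ times $m$ independent uniformly chosen rows of $HD_1\otimes HD_2$. Here $H$ is the $d\times d$ Hadamard matrix with entries $\pm1$, and $D_1,D_2$ are independent random diagonal sign matrices. It is applied to $v\otimes v'$ in time $O(d\log d+m)$.
\end{defn}

\begin{defn}[Tree sketch \cite{AKK20}]\label{def:tree}
The map $Q^k$ acts on tensors of order $k$. It first appends factors $e_1$ until the order is a power of two and at least $2$. It then applies levels $S_1\otimes S_2\otimes\cdots$ until one factor is left, where each $S_j$ is a {\sf TensorSRHT} with $m$ rows acting on a pair of factors. We put $\Pi^p=Q^p(T_1\otimes\dots\otimes T_p)$, where each $T_j\in\RR^{m\times d}$ is an {\sf OSNAP}.
\end{defn}

Algorithm~\ref{alg} is the new sketch. We write $\unit(v)=v/\|v\|$ and $\unit(0)=e_1$. The threshold $q_0$ will be polylogarithmic.

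\begin{algorithm}[h]
\caption{The map $\varphi(x)$, with parameters $p,m,z,q_0$}\label{alg}
\begin{algorithmic}[1]
\State $y\gets\unit(x)$, \ $q\gets p$, \ $\mathcal L\gets$ empty list
\State in the \emph{sparse variant} only: $y\gets\unit(Ty)$, where $T$ is an {\sf OSNAP} with $m$ rows\label{line:sparse}
\While{$q\ge2q_0$}
\State if $q$ is odd, append $y$ to $\mathcal L$
\State $y\gets\unit(S(y\otimes y))$, where $S$ is this round's {\sf TensorSRHT} with $m$ rows
\State $q\gets\lfloor q/2\rfloor$
\EndWhile
\State append $q$ copies of $y$ to $\mathcal L$, and let $f\gets Q^{|\mathcal L|}\big(\bigotimes_{v\in\mathcal L}v\big)$
\State if $\|f\|>2$, set $f\gets0$
\State \Return $\|x\|^pf$
\end{algorithmic}
\end{algorithm}

We need two facts about a base sketch $S\in\RR^{m\times D}$. Put $\Delta=S^\top S-I$, so that $\EE\Delta=0$. The \emph{reductions} $M_\tau$ of a $D\times D$ matrix $M$ are $M$ alone if $S$ is an {\sf OSNAP}, and $M,\tr_1M,\tr_2M$ if $S$ is a {\sf TensorSRHT}.

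\begin{lem}\label{lem:var}
For every $M$, we have $\EE\langle\Delta,M\rangle^2\le\frac4m\sum_\tau\|M_\tau\|_F^2$.
\end{lem}
\begin{proof}
For {\sf OSNAP} the left side equals $\frac1m\sum_{a<a'}(M_{aa'}+M_{a'a})^2$. For {\sf TensorSRHT}, $\Delta=\frac1m\sum_j(u_ju_j^\top-I)$, and given $D_1,D_2$ the terms are independent with mean zero. Each $u_j$ is distributed as $u=\sigma\otimes\sigma'$ for independent sign vectors $\sigma,\sigma'$. With $N=\sigma\sigma^\top-I$ and $N'=\sigma'\sigma'^\top-I$,
\[\langle uu^\top-I,M\rangle=\langle N\otimes N',M\rangle+\langle N,\tr_2M\rangle+\langle N',\tr_1M\rangle.\]
The three terms are uncorrelated, and $N,N'$ have covariance at most twice the identity.
\end{proof}

The next bound does not depend on $k$, which will be exponential in $p$. For $k=1$ and {\sf OSNAP} it recovers Cohen's sparsity bound \cite{Coh16} up to logarithms. For {\sf TensorSRHT} we read $1/z$ as $0$ and ignore conditions on $z$.

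\begin{lem}\label{lem:step}
Let $U\in\RR^{Dk\times n}$ satisfy $\|U\|\le1$ and $\|U\|_F^2\le s$, where $1\le s\le m$. Put $L=\log(nDm/\delta)$. With probability at least $1-\delta$,
\[\|U^\top(\Delta\otimes I_k)U\|\lesssim L^3\big(\sqrt{s/m}+1/z\big).\]
\end{lem}
\begin{proof}
\emph{{\sf TensorSRHT}.} For a row $u$ of $HD_1\otimes HD_2$ let $X_u=U^\top(uu^\top\otimes I)U\succeq0$. Its trace $\|(u^\top\otimes I)U\|_F^2$ has mean at most $s$. By Lemma~\ref{lem:hyper}, with probability $1-\delta/2$ all $D$ rows satisfy $\tr X_u\lesssim L^2s$. Fix such signs. For a uniform row, $\EE X_u=U^\top U$ and hence $\|\EE X_u^2\|\lesssim L^2s$. Now apply Lemma~\ref{lem:bern}.

\emph{{\sf OSNAP}.} Split $U$ into blocks $U_1,\dots,U_D\in\RR^{k\times n}$. Restricting to the span of their columns, we may assume $k\le nD$. Let $S_0$ be a {\sf CountSketch} with $b=m/z$ rows. In $(S_0\otimes I)U=\sum_a\sigma_ae_{h(a)}\otimes U_a$ each term has norm at most $1$, and the two variances are at most $1$ and $s/b$. By Lemma~\ref{lem:bern}, except with probability $\delta/(2z)$,
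\begin{equation}\label{eq:cs}
\|(S_0\otimes I)U\|^2\lesssim L^2(1+s/b).
\end{equation}
Let $X=U^\top((S_0^\top S_0-I)\otimes I)U$. A partial trace of $xu^\top$ has Frobenius norm at most $\|x\|\|u\|$. So Lemma~\ref{lem:var}, applied to each coordinate of $X\alpha$, gives $\EE\|X\alpha\|^2\le4s/b$ for unit $\alpha$. Apply Lemma~\ref{lem:bern} to the average of $z$ copies of $X$, with $\sigma^2=4s/m$ and $R\lesssim L^2(1/z+s/m)$.
\end{proof}

\section{Additive Dependence on the Degree and the Statistical Dimension}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}. We work in a tensor product $\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_r\otimes\mathcal H_0$ of finite-dimensional spaces. We call $\mathcal H_1,\dots,\mathcal H_r$ the \emph{sites} and $\mathcal H_0$ the \emph{environment}.

\subsection{A Partial Trace Inequality}

For $J\subseteq[r]$ let $R_J(P)=I_J\otimes\tr_JP$.

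\begin{lem}\label{lem:mono}
Let $P\succeq0$ act on $\mathcal H$, let $1\le k\le r$, and let $J$ be a uniform $k$-subset of $[r]$. Then
\[\|\EE_JR_J(P)\|\le C^k\big(\|P\|+\tr(P)/r\big).\]
\end{lem}
\begin{proof}
We work over $\mathbb C$. Fix a unit vector $x$. Let $M_J$ be the map $A\mapsto(A\otimes I)x$, defined on operators on the sites $J$ with the Frobenius norm. Then $\|M_J\|\le1$ and $M_JM_J^*=R_J(xx^*)$, so
\[x^*R_J(P)x=\tr(PM_JM_J^*)\le\tr P.\]
This settles $k>r/8$. Assume from now on that $k\le r/8$.

\emph{Conditioning.} Let $g_j\in\mathcal H_j$ be independent complex Gaussian vectors with $\EE g_jg_j^*=I$, and put $g_F=\bigotimes_{j\in F}g_j$. To \emph{measure} a set $F\subseteq[r]$ is to draw $(g_j)_{j\in F}$ with density $\|(g_F^*\otimes I)x\|^2$ relative to the Gaussian law, and to replace $x$ by $x'=\unit((g_F^*\otimes I)x)$. For $J$ disjoint from $F$, let $\sigma_J^F$ be the partial trace of $x'x'^*$ onto the sites $J$. It is positive semidefinite with trace one, and its mean is $\sigma^\emptyset_J$. Measuring $F$ and then $J'$ is the same as measuring $F\cup J'$.

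Let $\phi(t)=\EE\|\sigma_J^F\|_F^2\in[0,1]$, where $F,J$ are uniform disjoint sets of sizes $t,k$. By the pigeonhole principle, some multiple $t$ of $k$ with $t+k\le r/2$ has $\phi(t+k)-\phi(t)\le4k/r$. Fix this $t$. For uniform disjoint $F,J,J'$ of sizes $t,k,k$, put
\[\mathcal D=\sigma^F_{J\cup J'}-\sigma^F_J\otimes\sigma^F_{J'}.\]
Condition on the three sets and on the outcome at $F$. The outcome $g=g_{J'}$ has density $f(g)=g^*\sigma^F_{J'}g$, and
\[\sigma_J^{F\cup J'}-\sigma_J^F=\mathcal D(g)/f(g),\qquad\text{where }\mathcal D(g)=(I\otimes g^*)\mathcal D(I\otimes g).\]
This increment has mean zero. Writing $\EE_g$ for the Gaussian expectation, its second moment is
\[\EE_g\frac{\|\mathcal D(g)\|_F^2}{f(g)}\ge\big(\EE_g\|\mathcal D(g)\|_F\big)^2\ge81^{-k}\,\EE_g\|\mathcal D(g)\|_F^2\ge81^{-k}\|\mathcal D\|_F^2.\]
The first step is Cauchy--Schwarz with $\EE_gf=1$. The second is Lemma~\ref{lem:hyper} in degree $2k$. The third applies $\EE|g_j^*Ag_j|^2=|\tr A|^2+\|A\|_F^2$ at each site. Averaging, the left side becomes $\phi(t+k)-\phi(t)$, and so
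\begin{equation}\label{eq:decor}
\EE\|\mathcal D\|_F^2\le81^k\cdot4k/r.
\end{equation}

\emph{Splitting a Gram matrix.} Fix the set $F$, let $\mathcal J$ be the family of $k$-subsets of its complement, and let $M$ be the block row $|\mathcal J|^{-1/2}[M_J]_{J\in\mathcal J}$. For disjoint $J,J'$,
\[\langle M_JA,M_{J'}A'\rangle=\EE\tr\big(\sigma^F_{J\cup J'}(A^*\otimes A')\big).\]
Write $M^*M=G_1+G_2+G_3$ as follows. For all $J,J'$, the $(J,J')$ block of $G_1$ is the form $|\mathcal J|^{-1}\EE\,\overline{\tr(\sigma_J^FA)}\tr(\sigma_{J'}^FA')$. Thus $G_1\succeq0$ and $\tr G_1\le1$. The matrices $G_2$ and $G_3$ consist of the blocks of $M^*M-G_1$ with $J,J'$ disjoint and intersecting, respectively.

A nonzero block of $G_2$ is a rearrangement of the entries of $|\mathcal J|^{-1}\EE[\mathcal D\mid F,J,J']$. So \eqref{eq:decor} gives $\EE_F\|G_2\|_F\le2\cdot9^k\sqrt{k/r}$. A block of $G_3$ has norm at most $2/|\mathcal J|$, and each $J$ meets at most a fraction $2k^2/r$ of the sets $J'$. So $\|G_3\|\le4k^2/r$.

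By the polar decomposition, $MM^*=OM^*MO^*$ for a contraction $O$. Therefore
\[\tr(PMM^*)\le\|P\|+\sqrt{\|P\|\tr P}\,\|G_2\|_F+4k^2\tr(P)/r.\]
The mean of the left side over $F$ is $x^*\EE_JR_J(P)x$. The AM--GM inequality finishes the proof.
\end{proof}

\subsection{One Level of the Tree}

Let $S_1,\dots,S_r\in\RR^{m\times D}$ be independent base sketches of the same kind, one for each site. For a matrix $U$ with $n$ columns in $\mathcal H$, put
\[Y=U^\top(S_1^\top S_1\otimes\dots\otimes S_r^\top S_r\otimes I)U.\]

\begin{lem}\label{lem:second}
If $\|U\|\le1$, $\|U\|_F^2\le s$ and $m\ge C'r$ for a large constant $C'$, then $\|\EE(Y-U^\top U)^2\|\lesssim(s+r)/m$.
\end{lem}
\begin{proof}
Let $\Delta_J$ act as $S_j^\top S_j-I$ on each site $j\in J$ and as the identity elsewhere. Then $Y-U^\top U=\sum_{J\ne\emptyset}U^\top\Delta_JU$, and different terms are uncorrelated. Let $\alpha$ be a unit vector, $x=U\alpha$, and let $u_i$ be the columns of $U$. Then
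\[\alpha^\top\EE(Y-U^\top U)^2\alpha=\sum_{J\neq\emptyset}\sum_i\EE(u_i^\top\Delta_Jx)^2.\]
Lemma~\ref{lem:var} compares two positive semidefinite forms, so it tensorizes. Choose a reduction $\tau_j$ uniformly at each site. Regard the factor that $\tau_j$ keeps as the site, move the rest into the environment, and write $R_J^\tau$ for the resulting maps. The partial trace of $xu^\top$ onto the new sites $J$ has squared Frobenius norm $x^\top R^\tau_J(uu^\top)x$. Each site has at most three reductions, so
\[\sum_i\EE(u_i^\top\Delta_Jx)^2\le(12/m)^{|J|}\,\EE_\tau\,x^\top R_J^\tau(UU^\top)x.\]
Apply Lemma~\ref{lem:mono} for each $\tau$. The sum over $J$ is at most $\sum_{k\ge1}(12Cr/m)^k(1+s/r)\lesssim(r+s)/m$.
\end{proof}

\begin{lem}\label{lem:level}
Let $\|U\|\le1$ and $\|U\|_F^2\le s$ with $s\ge1$. Let $\eta\in(0,1)$ and $L=\log(nDmr/\delta)$. If $m\ge CL^8(s+r)/\eta^2$ and $z\ge CL^4/\eta$, then with probability at least $1-\delta$,
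\[\|Y-U^\top U\|\le\eta\qquad\text{and}\qquad|\tr Y-\tr U^\top U|\le\eta s.\]
\end{lem}
\begin{proof}
Enlarge the environment to $\mathcal H_0\oplus(\mathcal H_0\otimes\RR^n)$, and append to $U$ the column $\mathrm{vec}(U)/\sqrt s$, placed in the new summand. This replaces $Y$ by the block diagonal matrix $Y\oplus(\tr Y/s)$. Let $Y_j$ be the Gram matrix of the enlarged matrix after $S_1,\dots,S_j$ have been applied. This is a martingale, and we must show that $\|Y_r-Y_0\|\le\eta$.

Let $j_*$ be the first $j$ with $\|Y_j-Y_0\|>1$, or $\infty$ if there is none. Put $Z_j=(Y_j-Y_{j-1})\mathbf 1[j\le j_*]$. For $j<j_*$ we have $\|Y_j\|\le2$, and hence $\tr Y_j\le2s+2$. Put $v=C''L^3(\sqrt{(s+r)/m}+1/z)$ for a suitable constant $C''$. Lemma~\ref{lem:second}, applied to the remaining sites, gives
\[\Big\|\EE_j\sum_{i>j}Z_i^2\Big\|\le\mathbf 1[j<j_*]\,\|\EE_j(Y_r-Y_j)^2\|\le v^2.\]
By Lemma~\ref{lem:step}, the event $\|Z_j\|>v$ has conditional probability at most $\delta/(2r^2)$. Replace $Z_j$ by zero on this event and subtract the conditional mean. By Cauchy--Schwarz, each subtracted mean has norm at most $v/r$. The conditional second moments do not increase, so Lemma~\ref{lem:jn} applies with $2v$. Thus, with probability at least $1-\delta$, we have $\|Y_{\min(r,j_*)}-Y_0\|\lesssim vL$. This is at most $\eta<1$ when $C$ is large, which forces $j_*=\infty$.
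\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $U=A(A^\top A+\lambda I)^{-1/2}$, with a pseudoinverse if $\lambda=0$. Then $\|U\|\le1$ and $\|U\|_F^2\le s$, and it suffices to preserve $U^\top U$ within $\eps$ in operator norm. The sketch has $h=O(\log 2p)$ levels, counting the leaves. Apply Lemma~\ref{lem:level} at each level to the current matrix divided by $\sqrt2$, with $\eta=\eps/(2h)$ and failure probability $\delta/h$. By induction the squared operator and Frobenius norms stay below $2$ and $2s$, and the errors add up to at most $\eps$. So $m=\Ot((s+p)/\eps^2)$ and $z=\Ot(1/\eps)$ suffice.

On $x^{\otimes p}$ the leaves take time $O(p(z\nnz(x)+m))$ and the other nodes take time $O(pm\log m)$. For the last claim, append a factor $e_1$ and apply one more {\sf TensorSRHT} with $\Ot(s/\eps^2)$ rows, using Lemma~\ref{lem:step} and rescaling $\eps$ and $\delta$.
\end{proof}

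The same proof shows that $Q^k$ alone is an OSE for $m=\Ot((s+k)/\eps^2)$.

\section{Polylogarithmic Dependence on the Degree}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. For $K\succ0$ and $\widetilde K\succeq0$, define the \emph{distortion}
\[\rho(K,\widetilde K)=\max_{\alpha\ne0}\big|\,\|\alpha\|_{\widetilde K}/\|\alpha\|_K-1\big|.\]
If $\pm(\widetilde K-K)\preceq\eta K$, then $\rho(K,\widetilde K)\le\min(\eta,\sqrt\eta)$.

\subsection{Reduction to $O(s)$ Points}

For linear sketches, Cohen, Nelson and Woodruff \cite{CNW16} pass from subspace embeddings to stable rank. The following reduction does not need linearity. Its first step is a known identity for determinantal sampling \cite{DKM20}.

\begin{lem}\label{lem:few}
Let $K\succ0$ be a fixed $n\times n$ matrix with $s_\lambda(K)\le s$, where $\lambda>0$. Let $\widetilde K\succeq0$ be random and let $t\ge2$. Write $\rho_T$ for the distortion between the principal submatrices on $T\subseteq[n]$. Suppose $\|\rho_T\|_{L^t}\le\eta$ whenever $|T|\le6s$. Then there is a random variable $\bar\rho$ with $\|\bar\rho\|_{L^t}\le\eta$ such that
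\[\pm(\widetilde K-K)\preceq(4\bar\rho+\bar\rho^2)(K+\lambda I).\]
\end{lem}
\begin{proof}
Write $K=A^\top A$. For $J\subseteq[n]$, let $R$ be the residual of $A$ after projection onto the columns in $J$. For $i\notin J$ its $i$th column satisfies $\|R_i\|^2=\det K_{J\cup\{i\}}/\det K_J>0$. Draw $J$ with probability proportional to $\det(K_J/\lambda)$. Then
\[\EE\|R\|_F^2/\lambda=\sum_J\sum_{i\notin J}\Pr[J\cup\{i\}]=\EE|J|=\frac{d}{du}\log\det(I+uK/\lambda)\Big|_{u=1}=s_\lambda(K).\]
So we can fix $J$ with $|J|\le2s$ and $\|R\|_F^2\le2s\lambda$. Let $W$ be the matrix with $AW=A-R$ whose rows outside $J$ vanish. Note that $We_i=e_i$ for $i\in J$.

Draw $i_1,\dots,i_{2s}$ independently with probabilities $\pi_i=\|R_i\|^2/\|R\|_F^2$. For $\alpha\in\RR^n$ put
\[\alpha'=W\alpha+\frac1{2s}\sum_{j=1}^{2s}\frac{\alpha_{i_j}}{\pi_{i_j}}(e_{i_j}-We_{i_j}).\]
(If $J=[n]$, omit the sum.) Then $\EE\alpha'=\alpha$. Since $A(e_i-We_i)=R_i$,
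\[\EE\|\alpha'\|_K^2\le\|\alpha\|_K^2+\|R\|_F^2\|\alpha\|^2/(2s)\le\|\alpha\|_{K+\lambda I}^2.\]
The vector $\alpha'$ is supported on $T'=J\cup\{i_1,\dots,i_{2s}\}$, whose law does not depend on $\alpha$. Let $(\alpha'',T'')$ be an independent copy and let $T=T'\cup T''$, so that $|T|\le6s$. We claim that
\[|\alpha'^\top(\widetilde K-K)\alpha''|\le(4\rho_T+\rho_{T'}\rho_{T''})\|\alpha'\|_K\|\alpha''\|_K.\]
If $\rho_T\le1$, the factor $3\rho_T$ suffices. Otherwise Cauchy--Schwarz gives the factor $(1+\rho_{T'})(1+\rho_{T''})+1$, which suffices because $1,\rho_{T'},\rho_{T''}\le\rho_T$.

Fix $\widetilde K$, put $\bar\rho=(\EE_T\rho_T^2)^{1/2}$, and average over the two samples. By independence and Cauchy--Schwarz, $|\alpha^\top(\widetilde K-K)\alpha|\le(4\bar\rho+\bar\rho^2)\|\alpha\|_{K+\lambda I}^2$ for every $\alpha$. Jensen's inequality gives $\|\bar\rho\|_{L^t}\le\eta$.
\end{proof}

\subsection{One Normalized Step}

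The next lemma is the core of the analysis. Its point is that $m$ and $z$ do not grow with $q$.

\begin{lem}\label{lem:one}
There is an absolute constant $c_1$ for which the following holds. Let $y_1,\dots,y_N\in\RR^D$ be unit vectors with Gram matrix $\kappa$. Let $S\in\RR^{m\times D}$ be a base sketch, and let $\widetilde\kappa$ be the Gram matrix of the vectors $\unit(Sy_i)$. Let $t\ge2$, $\eta,\nu\in(0,1/2)$ and $L=t+\log(NDm/\eta\nu)$. Assume that
\[q\ge L^{c_1},\qquad m\ge L^{c_1}N/\eta^2,\qquad z\ge L^{c_1}/\eta,\]
and that either {\rm(a)} $S$ is a {\sf TensorSRHT} and each $y_i$ has the form $v_i\otimes v_i$, or {\rm(b)} $S$ is an {\sf OSNAP} and $t=2$. Then
\[\big\|\rho(\kappa^{\circ q}+\nu I,\ \widetilde\kappa^{\circ q}+\nu I)\big\|_{L^t}\le\eta.\]
\end{lem}

We prepare for the proof with three lemmas. For a large constant $C_1$, and a constant $C_0$ that is large in terms of $C_1$, set
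\[r=\sqrt{C_0L},\qquad r_1=r(1+3\log_2N),\qquad\Lambda=\lceil6r_1^2\rceil,\qquad\gamma=\frac{4\Lambda}q,\qquad\eta_0=\frac\eta{C_1\Lambda}.\]
Then $\Lambda=O(L^3)$, and we may assume that
\begin{equation}\label{eq:params}
\gamma\le1/2,\qquad N^22^{-\Lambda}\le\nu,\qquad2N^{5/2}e^{-r^2/18}\le\eta_0\nu.
\end{equation}
The constants hidden by $\lesssim$ below do not depend on $C_0$ or $C_1$.

\paragraph{Splitting the kernel into caps.} Put $\dist(i,j)=\sqrt{q(1-\kappa_{ij}^2)}$. This is a pseudometric, since it is proportional to $\|y_iy_i^\top-y_jy_j^\top\|_F$.

\begin{lem}\label{lem:loc}
There are at most $N$ sets $I_c\subseteq[N]$, and matrices $H^c\succeq0$ supported on $I_c\times I_c$ with diagonal entries at most $1$, such that:
\begin{enumerate}
\item[\rm(i)] each index lies in at most $1+\log_2N$ sets, any two indices at distance at most $r$ share a set, and each set has a center within distance $r_1$ of all its members;
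\item[\rm(ii)] with $K^c=H^c\circ\kappa^{\circ\lceil q/2\rceil}$, all entries of $\kappa^{\circ q}-\sum_cK^c$ are at most $N^{3/2}e^{-r^2/18}$ in absolute value.
\end{enumerate}
\end{lem}
\begin{proof}
We partition $[N]$ into \emph{cores} by ball growing, as in \cite{AP90}. At the start of a phase, all indices not yet in a core are active. Pick an active center, and let $B_j$ be the set of active indices within distance $3jr$ of it. Take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$; then $j\le\log_2N$. Make $B_j$ a core, deactivate $B_{j+1}$, and repeat until nothing is active. Each phase puts at least half of the remaining indices into cores, and cores of one phase are more than $3r$ apart. Let $I_c$ be the $r$-neighborhood of core $c$. This gives (i).

Let $f_i=\prod_{l\le\lfloor q/2\rfloor}\langle g_l,y_i\rangle$ for independent standard Gaussian vectors $g_l$, so that $\EE f_if_j=\kappa_{ij}^{\lfloor q/2\rfloor}$. The function $|u|$ is even, has Gaussian $L^2$ norm one and has mean $\sqrt{2/\pi}$. Its Hermite expansion therefore gives
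\[\EE|\langle g_l,y_i\rangle\langle g_l,y_j\rangle|\le\tfrac2\pi+(1-\tfrac2\pi)\kappa_{ij}^2\le e^{-(1-\kappa_{ij}^2)/3}.\]
As $\lfloor q/2\rfloor\ge q/3$, we get $\EE|f_if_j|\le e^{-\dist(i,j)^2/9}$.

Let $\Omega_c$ be the event that the first index maximizing $|f_j|$ lies in core $c$. The matrices $\bar H^c_{ij}=\EE f_if_j\mathbf 1_{\Omega_c}$ are positive semidefinite and sum to $\kappa^{\circ\lfloor q/2\rfloor}$. If $i\notin I_c$, then
\[\bar H^c_{ii}\le\sum_{j\text{ in core }c}\EE|f_if_j|\le Ne^{-r^2/9}.\]
Obtain $H^c$ from $\bar H^c$ by zeroing the rows and columns outside $I_c$. This changes each entry by at most $\sqrt Ne^{-r^2/18}$, which gives (ii).
\end{proof}

\paragraph{Multipliers on a cap.} Fix $c$, restrict all matrices to $I_c$, and let $\mu$ be the unit vector at its center. For $i\in I_c$ put
\[a_i=\langle y_i,\mu\rangle,\qquad\zeta_i=y_i/a_i-\mu,\qquad\beta_{ij}=\langle\zeta_i,\zeta_j\rangle,\qquad M=K^c+(\nu/N)I.\]
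Then $1-a_i^2\le r_1^2/q\le1/2$, $\zeta_i\perp\mu$, and $\kappa_{ij}=a_ia_j(1+\beta_{ij})$.

For a function $f:I_c\to\RR$ let $\hat f=M^{1/2}\diag(f)M^{-1/2}$. These matrices commute, and $\widehat{fg}=\hat f\hat g$. If $f$ takes values in a Euclidean space, with coordinates $f_a$, let $\hat f$ be the block column of the $\hat f_a$. Put $\|f\|_\op=\|\hat f\|$ and $\|f\|_\HS=\|\hat f\|_F$. Applying a linear contraction to the values of $f$ increases neither norm, and
\[\|f\otimes h\|_\op\le\|f\|_\op\|h\|_\op,\qquad\|f\otimes h\|_\HS\le\|f\|_\op\|h\|_\HS,\qquad\|f\|_\op\le\|f\|_\HS\le\sqrt{|I_c|}\,\|f\|_\op.\]
For a matrix $\Gamma$ we use a weighted form of the usual factorization norm for Schur multipliers:
\[\|\Gamma\|_\star=\inf\{\|f\|_\op\|g\|_\op:\ \Gamma_{ij}=\langle f(i),g(j)\rangle\text{ for all }i,j\}.\]
Direct sums show that it is subadditive, and tensor products show that $\|\Gamma\circ\Gamma'\|_\star\le\|\Gamma\|_\star\|\Gamma'\|_\star$. The all-ones matrix $1$ has $\|1\|_\star\le1$. So entrywise power series can be bounded term by term. We also have
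\begin{align}
\|M^{-1/2}(\Gamma\circ X)M^{-1/2}\|&\le\|\Gamma\|_\star\,\|M^{-1/2}XM^{-1/2}\|,\label{eq:P1}\\
\|\,i\mapsto\Gamma_{ii}h(i)\,\|_\HS&\le\|\Gamma\|_\star\,\|h\|_\HS.\label{eq:P2}
\end{align}
For \eqref{eq:P1}, the matrix on the left is $\sum_a\hat f_a^\top M^{-1/2}XM^{-1/2}\hat g_a$. Taking $X=e_ie_j^\top$ shows that $|\Gamma_{ij}|\le\|\Gamma\|_\star$. For \eqref{eq:P2} we may take $h$ scalar. By commutativity the matrix to be bounded is $\sum_a(\hat f_a\hat h)\hat g_a$. This is a block row of Frobenius norm $\|f\otimes h\|_\HS$ times the block column $\hat g$.

\begin{lem}\label{lem:zeta}
$\|\zeta\|_\op^2\le\gamma$.
\end{lem}
\begin{proof}
Since $\hat\zeta^\top\hat\zeta=M^{-1/2}(M\circ\beta)M^{-1/2}$, we must show that $M\circ\beta\preceq\gamma M$. Let $q'=\lceil q/2\rceil$. Then
\[K^c=\sum_{j=0}^{q'}P_j,\qquad\text{where }P_j=\binom{q'}jH^c\circ(aa^\top)^{\circ q'}\circ\beta^{\circ j}\succeq0.\]
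For $j<\Lambda$ we have $P_j\circ\beta=\frac{j+1}{q'-j}P_{j+1}\preceq\gamma P_{j+1}$. The $i$th diagonal entry of $\sum_{j\ge\Lambda}P_j$ is at most $\Pr[\mathrm{Bin}(q',1-a_i^2)\ge\Lambda]$. The mean of this binomial is at most $r_1^2\le\Lambda/6$, so the probability is at most $2^{-\Lambda}$. Also $\beta_{ii}\le2r_1^2/q\le\gamma/2$. Bounding the terms $j\ge\Lambda$ by their trace, and using \eqref{eq:params},
\[M\circ\beta\preceq\gamma K^c+\tfrac\gamma2\big(N2^{-\Lambda}+\nu/N\big)I\preceq\gamma M.\qedhere\]
\end{proof}

Write $\Delta(u,v)=u^\top(S^\top S-I)v$. Let $\mathcal E$ be the event that $|\Delta(u,v)|\le\eta_0\|u\|\|v\|$ for all $u,v$ in the span of $y_1,\dots,y_N$. Regard $\Delta(\zeta,\zeta)$, $\Delta(\mu,\zeta)$ and the constant $\chi=\Delta(\mu,\mu)$ as functions on $I_c$, and put
\[\Xi_c^2=\gamma^{-2}\|\Delta(\zeta,\zeta)\|_\HS^2+\gamma^{-1}\|\Delta(\mu,\zeta)\|_\HS^2+\|\chi\|_\HS^2.\]

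\begin{lem}\label{lem:ratio}
On $\mathcal E$, the matrix $\Gamma_{ij}=(\widetilde\kappa_{ij}/\kappa_{ij})^q$, $i,j\in I_c$, has entries in $(0,2]$, and
\[\|\Gamma-1\|_\star\lesssim\Lambda\eta_0+\Lambda\Xi_c+\Lambda^2\Xi_c^2.\]
\end{lem}
\begin{proof}
Let $\Delta'(u,v)=(\Delta(u,v)-\chi\langle u,v\rangle)/(1+\chi)$. On the span of the points this form has norm at most $3\eta_0$, and $\Delta'(\mu,\mu)=0$. Put $u_i=\mu+\zeta_i$, $\ell_i=\Delta'(\mu,\zeta_i)$, and
\begin{equation}\label{eq:FE}
F_{ij}=\frac{\Delta'(\zeta_i,\zeta_j)-(\ell_i+\ell_j)\beta_{ij}}{1+\beta_{ij}},\qquad E_{ij}=\frac{F_{ij}-\ell_i\ell_j}{(1+\ell_i)(1+\ell_j)}.
\end{equation}
Expanding gives
\[\frac{\langle Su_i,Su_j\rangle}{\langle u_i,u_j\rangle}=(1+\chi)(1+\ell_i+\ell_j+F_{ij})=(1+\chi)(1+\ell_i)(1+\ell_j)(1+E_{ij}).\]
Normalization cancels the first three factors on the right. Hence
\[\Gamma_{ij}=(1+E_{ij})^q\,w_iw_j,\qquad\text{where }g_i=E_{ii},\quad w_i=(1+g_i)^{-q/2}.\]
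By Lemma~\ref{lem:zeta}, $\|\beta\|_\star\le\gamma$, $\|\ell\|_\op\le3\eta_0\sqrt\gamma$ and $\|[\Delta'(\zeta_i,\zeta_j)]\|_\star\le3\eta_0\gamma$. So $\|E\|_\star\lesssim\eta_0\gamma$, and $q\|E\|_\star\lesssim\Lambda\eta_0\le1/C_1$ is small. This gives the entrywise claim, and also
\begin{equation}\label{eq:theta}
\|\Gamma-1\|_\star\lesssim\Lambda\eta_0+\theta+\theta^2,\qquad\text{where }\theta=\|w-1\|_\op.
\end{equation}
Let $\psi(u)=((1+u)^{-q/2}-1)/u$. Applied entrywise, it satisfies $\|\psi(E)\|_\star\lesssim q$, and $w_i-1=\psi(E)_{ii}\,g_i$. So $\theta\le\|w-1\|_\HS\lesssim q\|g\|_\HS$ by \eqref{eq:P2}. Applying \eqref{eq:P2} to the factors in \eqref{eq:FE},
\[\|g\|_\HS\lesssim\|\Delta'(\zeta,\zeta)\|_\HS+\sqrt\gamma\|\ell\|_\HS\lesssim\|\Delta(\zeta,\zeta)\|_\HS+\gamma\|\chi\|_\HS+\sqrt\gamma\|\Delta(\mu,\zeta)\|_\HS\lesssim\gamma\Xi_c.\]
Thus $\theta\lesssim\Lambda\Xi_c$.
\end{proof}

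\begin{proof}[Proof of Lemma~\ref{lem:one}]
Write $\rho$ for the distortion in the statement, and let $\Xi^2=\sum_c\Xi_c^2$.

\emph{Summing over the caps.} Assume $\mathcal E$, and write
\[\widetilde\kappa^{\circ q}-\kappa^{\circ q}=\sum_cK^c\circ(\Gamma-1)+\mathrm{Err}.\]
If $i,j$ share a set, then $\mathrm{Err}_{ij}=(\Gamma_{ij}-1)(\kappa^{\circ q}-\sum_cK^c)_{ij}$, which is bounded by Lemma~\ref{lem:loc}(ii). Otherwise every $K^c_{ij}$ is zero and $\dist(i,j)>r$. Comparing $2\times2$ Gram determinants gives
\[1-\widetilde\kappa_{ij}^2\ge\Big(\frac{1-\eta_0}{1+\eta_0}\Big)^2(1-\kappa_{ij}^2)\ge\frac{1-\kappa_{ij}^2}2,\]
so in this case $|\mathrm{Err}_{ij}|\le2e^{-r^2/4}$. By \eqref{eq:params}, $\|\mathrm{Err}\|\le\eta_0\nu$. The matrices $M$ of all the caps sum to at most $\kappa^{\circ q}+2\nu I$. So \eqref{eq:P1} with $X=K^c$ and Lemma~\ref{lem:ratio} give
\[\pm(\widetilde\kappa^{\circ q}-\kappa^{\circ q})\preceq C(\Lambda\eta_0+\Lambda\Xi+\Lambda^2\Xi^2)(\kappa^{\circ q}+\nu I).\]
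Using the square root bound on the distortion when $\Lambda\Xi>1$, we obtain $\rho\lesssim\Lambda(\eta_0+\Xi)$ on $\mathcal E$.

\emph{The second moment of $\Xi$.} For a matrix-valued function $\Phi$ on $I_c$, Lemma~\ref{lem:var} applied to each entry of $\widehat{\langle\Delta,\Phi\rangle}$ gives
\[\EE\|\langle\Delta,\Phi\rangle\|_\HS^2\le\frac4m\sum_\tau\|\Phi_\tau\|_\HS^2.\]
For $\Phi=\zeta\zeta^\top$, $\mu\zeta^\top$ and $\mu\mu^\top$, the ratio $\|\Phi\|_\HS/\sqrt{|I_c|}$ is at most $\gamma$, $\sqrt\gamma$ and $1$, respectively.

In case (a) we need the partial traces too. Write $\mu=v\otimes v$ and $\xi_i=v_i/\langle v_i,v\rangle-v$, so that $\xi_i\perp v$. Viewed as a symmetric matrix, $\zeta$ equals $(v+\xi)\xi^\top+\xi v^\top$. It maps $v$ to $\xi$, so $\|\xi\|_\op\le\sqrt\gamma$. Either partial trace sends the three functions $\Phi$ to
\[\xi\xi^\top+\|\xi\|^2(v+\xi)(v+\xi)^\top,\qquad v\xi^\top,\qquad vv^\top.\]
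These obey the same bounds up to a constant, where \eqref{eq:P2} handles the factor $\|\xi\|^2$. In both cases, therefore,
\[\EE\,\Xi^2\lesssim\sum_c|I_c|/m\lesssim LN/m.\]

\emph{Higher moments in case (a).} We have $\Xi=\|\mathcal A(\Delta)\|$ for a fixed linear map $\mathcal A$ into a Euclidean space. Put $X_j=\mathcal A(u_ju_j^\top-I)$, with $u_j$ as in the proof of Lemma~\ref{lem:var}, so that $\mathcal A(\Delta)=\frac1m\sum_jX_j$. Given $D_1,D_2$, the $X_j$ are independent with mean zero. Symmetrization and Lemma~\ref{lem:hyper} in degree one give $\|\Xi\|_{L^t}\lesssim\sqrt{t/m}\,\|X_1\|_{L^t}$. The vector $X_1$ is distributed as a degree four polynomial in signs. Hence $\|\Xi\|_{L^t}\lesssim t^{5/2}m^{-1/2}\|X_1\|_{L^2}=t^{5/2}\|\Xi\|_{L^2}$.

\emph{Conclusion.} We have shown that $\|\rho\mathbf 1_{\mathcal E}\|_{L^t}\lesssim\Lambda\eta_0+\Lambda L^3\sqrt{N/m}$, so this norm is at most $\eta/2$ when $C_1$ and $c_1$ are large. Both kernels have unit diagonal, so always $\rho\le2\sqrt{N/\nu}$. Let $\delta_0=(\eta\sqrt{\nu/N}/4)^t$, and note that $\log(1/\delta_0)\lesssim L^2$. Lemma~\ref{lem:step} gives $\Pr[\mathcal E]\ge1-\delta_0$ when $c_1$ is large. So the complement of $\mathcal E$ contributes at most $\eta/2$.
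\end{proof}

\subsection{Putting the Steps Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part (1) we use Algorithm~\ref{alg} without line~\ref{line:sparse}, and put $t=2+\log(1/\delta)$. For part (2) we use the sparse variant, and put $t=2$. Set
\[N=6(s+1),\qquad\nu=\frac\eps{4B},\qquad h=2+\log_2p,\qquad\eta=\frac\eps{80h}.\]
Choose $q_0=\Ot(1)$, $m=\Ot(s/\eps^2)$ and $z=\Ot(1/\eps)$ large enough for Lemma~\ref{lem:one} with $q\ge q_0$, and for the last step below. In part (2) we may assume $p\ge q_0$, since otherwise Theorem~\ref{thm:linear} already gives the claim. The loop runs at most $\log_2p$ times and $|\mathcal L|\le2q_0+\log_2p=\Ot(1)$, so the running times are as stated. We may also assume that no $x_i$ is zero, since $\varphi(0)=0$.

Fix at most $N$ of the points, and follow the Gram matrix of the unit tensors $y^{\otimes q}\otimes\bigotimes_{v\in\mathcal L}v$ through the algorithm, with $\nu I$ added. Line~\ref{line:sparse} and each round of the loop replace $H\circ(\kappa^{\circ q}+\nu I)$ by $H\circ(\widetilde\kappa^{\circ q}+\nu I)$. Here $q\ge q_0$ is the exponent after the step, $\kappa$ and $\widetilde\kappa$ are as in Lemma~\ref{lem:one}, and $H\succeq0$ has unit diagonal. By Schur's theorem and Lemma~\ref{lem:one}, the distortion of such a step has $L^t$ norm at most $\eta$, conditionally on the past.

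The last step replaces the tensors by the vectors $f$. By the remark after the proof of Theorem~\ref{thm:linear}, used with $\lambda=0$, the map $Q^{|\mathcal L|}$ preserves squared norms on their span within a factor $1\pm\eta/2$, except with probability $(\eta\sqrt{\nu/N}/6)^t$. When it does, no $f$ is set to zero. When it does not, the distortion is at most $3\sqrt{N/\nu}$, because $\|f\|\le2$. So this step also has distortion at most $\eta$ in $L^t$.

Distortions $\rho_1,\rho_2$ compose to at most $\rho_1+\rho_2+\rho_1\rho_2$. There are at most $h$ steps, so the total distortion has $L^t$ norm at most $(1+\eta)^h-1\le\eps/40$.

Let $\widetilde K=\varphi(X)^\top\varphi(X)$, and let $K_0$ be the diagonal part of $K$. Distortion is invariant under scaling the $i$th row and column by $\|x_i\|^p$. Also $s_\lambda(K+\nu K_0)\le s+\nu B\le s+1$. So Lemma~\ref{lem:few} applies to $K+\nu K_0$ and $\widetilde K+\nu K_0$. By Markov's inequality, $\bar\rho\le\eps/10$ with probability at least $1-4^{-t}$. In that case, since $\nu K_0\preceq\lambda I$,
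\[\pm(\widetilde K-K)\preceq\tfrac\eps2(K+\nu K_0+\lambda I)\preceq\eps(K+\lambda I).\qedhere\]
\end{proof}

\section{Oblivious Sketching of the Gaussian Kernel}\label{sec:gauss}

We reduce the Gaussian kernel to a polynomial kernel on points very close to one coordinate axis. For such points the sparse step succeeds with high probability.

\begin{lem}\label{lem:axis}
Let $S=T\oplus1$, where $T$ is an {\sf OSNAP} with $m$ rows acting on the first $D-1$ coordinates. Suppose that these coordinates of each $y_i$ have total squared norm at most $\eta_0/(D\sqrt N)$, and that $\gamma\le\eta_0^2/N$. Then Lemma~\ref{lem:one} holds for $S$ and every $t\ge2$.
\end{lem}
\begin{proof}
We follow the proof of Lemma~\ref{lem:one}. Lemma~\ref{lem:step} applied to $T$ gives $\Pr[\mathcal E]\ge1-\delta_0/2$. By \eqref{eq:theta}, it suffices to show for each cap that $\theta\lesssim\Lambda\eta_0$ on $\mathcal E$, outside an event of probability $\delta_0/(2N)$. The norm $\|\cdot\|_\op$ is submultiplicative and $w=(1+g)^{-q/2}$, so it is enough to prove $\|g\|_\op\lesssim\eta_0\gamma$.

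By \eqref{eq:FE},
\[F_{ii}=\frac{\Delta(\zeta_i,\zeta_i)-\chi\beta_{ii}}{1+\chi}-\frac{(\Delta'(\zeta_i,\zeta_i)+2\ell_i)\beta_{ii}}{1+\beta_{ii}},\qquad g_i=\frac{F_{ii}-\ell_i^2}{(1+\ell_i)^2}.\]
By \eqref{eq:P2} with $h=1$, the diagonal of any matrix $\Gamma'$ has $\|\cdot\|_\op$ norm at most $\sqrt N\|\Gamma'\|_\star$. Hence
\[\|g\|_\op\lesssim\|\Delta(\zeta,\zeta)\|_\op+\gamma\big(\sqrt N|\chi|+\sqrt{N\gamma}+\eta_0\big).\]
The columns of $T$ are unit vectors, so $\|T^\top T-I\|\le D$ and $|\chi|\le\eta_0/\sqrt N$. The bracket is therefore at most $3\eta_0$.

It remains to bound $\|\Delta(\zeta,\zeta)\|_\op$. For $a<D$ let $A_a$ be the block of $\hat\zeta/\sqrt\gamma$ belonging to coordinate $a$. Then $\sum_aA_a^\top A_a\preceq I$ and $\sum_a\|A_a\|_F^2\le N$. The matrix $\widehat{\Delta(\zeta,\zeta)}/\gamma$ is the average of $z$ independent copies of
\[X=\sum_{a\ne a'}\sigma_a\sigma_{a'}\mathbf 1[h(a)=h(a')]\,A_{a'}A_a,\]
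where $(\sigma,h)$ is a {\sf CountSketch} with $b=m/z$ rows. We have $\EE X=0$ and, by Lemma~\ref{lem:var}, $\EE\|X\|_F^2\le4N/b$.

Let $X'$ be the same sum with $(\sigma_{a'},h(a'))$ taken from an independent {\sf CountSketch} $(\sigma',h')$. The decoupling inequality for $U$-statistics \cite[Theorem 1]{dlPM95} states that $\Pr[\|X\|\ge u]\le C\Pr[C\|X'\|\ge u]$ for all $u>0$. Write
\[X'=\sum_a\sigma_aV^a_{h(a)}A_a,\qquad\text{where }V^a_j=\sum_{a'\ne a:\ h'(a')=j}\sigma'_{a'}A_{a'}.\]
Let $L'=\log(NDm/\delta_0)\lesssim L^2$. Each of the next two bounds fails with probability at most a small constant times $\delta_0/(Nz)$. First, by \eqref{eq:cs} and $\|A_a\|\le1$, all the block columns $(V_j^a)_j$ have norm at most some $v\lesssim L'\sqrt{1+N/b}$. Given such $(\sigma',h')$, the terms of $X'$ are independent with mean zero. They have norm at most $v$, and their expected squared Frobenius norms sum to at most $v^2N/b$. So, second, Lemma~\ref{lem:bern} gives $\|X'\|\lesssim L'^2(1+N/b)$.

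By decoupling the same bound holds for $\|X\|$. Lemma~\ref{lem:bern} for the average of the $z$ copies now gives, with the required probability,
\[\|\Delta(\zeta,\zeta)\|_\op\lesssim\gamma L'^3\big(\sqrt{N/m}+1/z\big)\le\gamma\eta_0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $\vartheta=\eps/(10nB)\le\eps\lambda/(10n^2)$ and $r_0=\sqrt{2\log(2/\vartheta)}$. Points at distance at least $r_0$ have kernel value at most $\vartheta/2$.

\emph{Bounding the radius.} Draw $\omega$ uniformly from $[1/R,2/R]$, and put
\[\Psi(x)=\omega^{-1}\big(\cos(\omega x_a)-1,\ \sin(\omega x_a)\big)_{a\in[d]}\in\RR^{2d}.\]
Then $\nnz(\Psi(x))\le2\nnz(x)$ and $\|\Psi(x)\|\le2R\sqrt d$. For $v=x_i-x_j$, the new distance $u=\|\Psi(x_i)-\Psi(x_j)\|$ satisfies $u^2=\sum_a4\omega^{-2}\sin^2(\omega v_a/2)$. There are three cases.
\begin{itemize}
\item If $\|v\|\le2r_0$, then $0\le\|v\|^2-u^2\lesssim r_0^4/R^2$.
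\item If $\|v\|>2r_0$ and $\|v\|_\infty\le R$, then $u\ge\|v\|/2>r_0$.
\item If $\|v\|>2r_0$ and some $|v_a|>R$, then $\omega v_a/2$ is uniform on an interval of length at least $1/2$. So $u\ge R|\sin(\omega v_a/2)|\ge r_0$, except with probability $O(r_0/R)$.
\end{itemize}
Take $R$ to be a large polynomial in $n/(\vartheta\delta)$. With probability at least $1-\delta/2$, applying $\Psi$ changes every kernel entry by at most $\vartheta/2$. Fix such an $\omega$.

\emph{Passing to a polynomial kernel.} Let $y(x)=\unit(\Psi(x)/\sqrt p,\,1)\in\RR^{2d+1}$. For $p\ge8R^2d$, expanding the logarithm gives
\[K_{ij}:=\langle y(x_i),y(x_j)\rangle^p=\exp\big(-\tfrac12\|\Psi(x_i)-\Psi(x_j)\|^2+O(R^4d^2/p)\big).\]
Take $p$ to be a large polynomial in $ndB/(\eps\delta)$. Then $|K_{ij}-G_{ij}|\le\vartheta$ for all $i,j$. So $\|K-G\|\le\eps\lambda/10$ and $s_\lambda(K)\le s+1$, while $\tr K=n\le B\lambda$. The hypotheses of Lemma~\ref{lem:axis} also hold with $q=p$, because $\Lambda$ and $\eps/\eta_0$ are polylogarithmic.

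Run the sparse variant of Algorithm~\ref{alg} on $y(x)$, with $T\oplus1$ in line~\ref{line:sparse}. By Lemma~\ref{lem:axis}, the proof of Theorem~\ref{thm:main} now applies with $t=2+\log(2/\delta)$. With probability at least $1-\delta/2$ it yields an $(\eps/2,\lambda)$-approximation of $K$, and this is an $(\eps,\lambda)$-approximation of $G$. Since $\log p\lesssim\log(ndB/\eps\delta)$, the dimension and the running time are as claimed.
\end{proof}

\begin{thebibliography}{SWYZ21}\small
\bibitem[AKK+20]{AKK20} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA 2020. arXiv:1909.01410.
\bibitem[AKM+17]{AKM17} H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, A.~Zandieh. Random Fourier features for kernel ridge regression: approximation bounds and statistical guarantees. ICML 2017.
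\bibitem[ANW14]{ANW14} H.~Avron, H.~Nguyen, D.~P. Woodruff. Subspace embeddings for the polynomial kernel. NIPS 2014.
\bibitem[AP90]{AP90} B.~Awerbuch, D.~Peleg. Sparse partitions. FOCS 1990.
\bibitem[BH13]{BH13} F.~Brand\~ao, A.~Harrow. Product-state approximations to quantum ground states. STOC 2013.
\bibitem[BM26]{BM26} L.~Beretta, C.~Musco. A tight analysis of Khatri-Rao oblivious subspace embeddings. arXiv:2608.28094.
\bibitem[BRS11]{BRS11} B.~Barak, P.~Raghavendra, D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
\bibitem[CDF26]{CDF26} P.~Cazeaux, M.-S. Dupuy, R.~Figueroa Justiniano. Linear-scaling tensor train sketching. arXiv:2603.11009.
\bibitem[CEMT26]{CEMT26} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, J.~A. Tropp. Linear algebra at exponential scale via tensor network dimension reduction. arXiv:2606.15350.
\bibitem[CNW16]{CNW16} M.~B. Cohen, J.~Nelson, D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP 2016.
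\bibitem[Coh16]{Coh16} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. SODA 2016.
\bibitem[DKM20]{DKM20} M.~Derezi\'nski, R.~Khanna, M.~W. Mahoney. Improved guarantees and a multiple-descent curve for column subset selection and the Nystr\"om method. NeurIPS 2020.
\bibitem[dlPM95]{dlPM95} V.~H. de la Pe\~na, S.~J. Montgomery-Smith. Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. Ann. Probab. 23 (1995), 806--816.
\bibitem[EMM20]{EMM20} T.~Erd\'elyi, C.~Musco, C.~Musco. Fourier sparse leverage scores and approximate kernel learning. NeurIPS 2020.
\bibitem[HZA22]{HZA22} I.~Han, A.~Zandieh, H.~Avron. Random Gegenbauer features for scalable kernel methods. ICML 2022.
\bibitem[JM07]{JM07} M.~Junge, M.~Musat. A noncommutative version of the John-Nirenberg theorem. Trans. Amer. Math. Soc. 359 (2007), 115--142.
\bibitem[KN14]{KN14} D.~M. Kane, J.~Nelson. Sparser Johnson-Lindenstrauss transforms. J. ACM 61 (2014).
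\bibitem[MSW26]{MSW26} S.~Mahabadi, S.~Silwal, T.~Wagner. Random Fourier features in near-linear time. arXiv:2610.14751.
\bibitem[NN13]{NN13} J.~Nelson, H.~L. Nguyen. OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS 2013.
\bibitem[NN14]{NN14} J.~Nelson, H.~L. Nguyen. Lower bounds for oblivious subspace embeddings. ICALP 2014.
\bibitem[OD14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[PP13]{PP13} N.~Pham, R.~Pagh. Fast and scalable polynomial kernels via explicit feature maps. KDD 2013.
\bibitem[RR07]{RR07} A.~Rahimi, B.~Recht. Random features for large-scale kernel machines. NIPS 2007.
\bibitem[SWYZ21]{SWYZ21} Z.~Song, D.~P. Woodruff, Z.~Yu, L.~Zhang. Fast sketching of polynomial kernels of polynomial degree. ICML 2021.
\bibitem[Tro15]{Tro15} J.~A. Tropp. An introduction to matrix concentration inequalities. Found. Trends Mach. Learn. 8 (2015).
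\bibitem[WZ20]{WZ20} D.~P. Woodruff, A.~Zandieh. Near input sparsity time kernel embeddings via adaptive sampling. ICML 2020.
\bibitem[WZ22]{WZ22} D.~P. Woodruff, A.~Zandieh. Leverage score sampling for tensor product matrices in input sparsity time. ICML 2022.
\end{thebibliography}
\end{document}
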